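\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{exa*}{Examples}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Qtr}{\mathrm{Qtr}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Hnr}[1]{\bar{H}^3_{nr}(F(#1),\Q/\Z(2))}

\title[Third unramified cohomology of norm one tori]
{A short computation of the third unramified cohomology of norm one tori}
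\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the norm one torus $W$ of an abelian extension $K/F$, Long and Wei
determined the odd part of $\Hnr{W}$, starting from a theorem of Blinstein and
Merkurjev. From the same starting point we give a short proof of their formula,
using the cup product with one Tate cohomology class of degree $-2$. The proof
also gives a formula for every finite Galois extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and $X$ an integral $F$-variety. Colliot-Th\'el\`ene and
Ojanguren \cite{CTO} singled out the unramified classes in the Galois cohomology
of $F(X)$. With coefficients in $\Q/\Z(j)$, and modulo the classes coming from
$F$, they form a group $\bar H^i_{nr}(F(X),\Q/\Z(j))$ (see \S\ref{sec:pre}).
This group vanishes when $X$ is stably rational. In degree $3$ it also enters
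the study of weak approximation for tori over $p$-adic function fields
\cite{HSS}.

Colliot-Th\'el\`ene \cite[p.~39]{CT} asked for the unramified cohomology of a
torus. In degree $2$ the answer goes back to \cite{CTS87}. In degree $3$,
Blinstein and Merkurjev \cite{BM} expressed the odd part through two groups
attached to a flasque resolution. Degree $4$ has been studied by Demarche and
Long \cite{DL}. For a given torus, the two groups of Blinstein and Merkurjev
still have to be computed. Long and Wei \cite{LW} did this for norm one tori of
abelian extensions, with the following result, in which $\{p\}$ denotes the
$p$-primary component.

\begin{thm*}[Long--Wei]
Let $K/F$ be a finite abelian extension with group
$G\simeq C_1\oplus\dots\oplus C_m$, where the $C_i$ are cyclic and
$\#C_1\mid\dots\mid\#C_m$. Put $W=R^{(1)}_{K/F}(\mathbb G_{m,K})$ and
$d_i=(m-i)(m-i-1)/2$. For every odd prime $p$,
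$$
\Hnr{W}\{p\}\simeq H^3(G,K^*)\{p\}\oplus\bigoplus_{i=1}^{m-2}C_i\{p\}^{d_i}.
$$
When $[K:F]$ is odd,
$$
\Hnr{W}\simeq H^3(G,K^*)\oplus\bigoplus_{i=1}^{m-2}C_i^{d_i}.
$$
\end{thm*}

The purpose of this note is a simpler proof. Like \cite{LW}, it starts from the
theorem of Blinstein and Merkurjev. The real task is then to compute a quotient
$S^2(M)^G/\Dec$, where $M$ is a flasque lattice. The argument of \cite{LW}, the
only one we know of, passes from $S^2(M)$ to $\Z$ through three auxiliary
kernels and a chain of exact sequences of symmetric and exterior squares. It
needs a separate study of $\Dec$ for permutation lattices, and it ends with the
splitting of a Hochschild--Serre spectral sequence.

We use none of these. Instead we write down the map
$$
H^4(G,\Z)\longrightarrow \hat H^0(G,S^2(M)),\qquad x\longmapsto u^2x,
$$
where $u\in\hat H^{-2}(G,M)$ is the class that shifts dimension by two. Since
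$u$ has even degree, this map is bijective away from $2$. The projection formula
then identifies $\Dec$, away from $2$, with the corestrictions of products of
classes of degree $2$. This is Proposition~\ref{prop:main}, which replaces
Lemmas 3.2--3.6 and Proposition 3.7 of \cite{LW}. It holds for all finite
groups, whereas \cite[Proposition 3.7]{LW} requires $[G,G]$ to be a $2$-group.
For abelian $G$, the K\"unneth formula shows that the resulting quotient of
$H^4(G,\Z)$ is $\wedge^3G$, which explains the exponents $d_i=\binom{m-i}{2}$.
As in \cite{LW}, the $2$-primary part is not determined when $[K:F]$ is even.

Several ingredients are borrowed. The idea of reducing to cup products in
$H^4(G,\Z)$ is due to Long and Wei, as is the isomorphism \eqref{eq:linear}. Our
flasque resolution is a variant of \cite[Proposition 15]{CTS77}. Our lattice $M$
is the one used by Scavia \cite[\S\S3 and 5]{Sc} to find torsion in the Chow
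group of the classifying space of a torus; he too shifts dimension twice and
arrives at corestricted cup products, in $H^3(G,\Z/2)$. The subgroup of
$H^4(G,\Z)$ that appears here is the group of permutation negligible classes,
known from the work of Saltman \cite{Sa} and Peyre \cite{Pe} on Noether's
problem.

\section{Preliminaries}\label{sec:pre}

This section fixes the notation and states the results that we quote.

The field $F$ may have any characteristic, and $\Gamma$ is its absolute Galois
group. The coefficients $\Q/\Z(j)$ are those of \cite{BM}. A class in
$H^i(F(X),\Q/\Z(j))$ is unramified if it comes from $H^i(R,\Q/\Z(j))$ for every
discrete valuation ring $R\supset F$ with fraction field $F(X)$. The group of
such classes modulo the image of $H^i(F,\Q/\Z(j))$ is
$\bar H^i_{nr}(F(X),\Q/\Z(j))$.

Let $K/F$ be a finite Galois extension with group $G$. A torus $T$ split by $K$
is determined by its $G$-lattice of characters $\hat T_{sep}$, and the dual
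lattice defines the dual torus $T^\circ$. The torus $T$ is quasisplit if
$\hat T_{sep}$ is a permutation lattice, and flasque if the Tate cohomology group
$\hat H^{-1}(H,\hat T_{sep})$ is zero for all subgroups $H\subset G$. An exact
sequence of tori $1\to T\to P\to S\to1$ with $T$ flasque and $P$ quasisplit is a
flasque resolution of $S$. The character lattice $J$ of
$W=R^{(1)}_{K/F}(\mathbb G_{m,K})$ is given by the $\Z$-split exact sequence
\begin{equation}\label{eq:J}
0\longrightarrow\Z\longrightarrow\Z[G]\longrightarrow J\longrightarrow0,
\qquad 1\longmapsto\textstyle\sum_{g\in G}g.
\end{equation}

Let $M$ be a $\Gamma$-lattice and $\Gamma'\subset\Gamma$ an open subgroup with
left coset representatives $\sigma_1,\dots,\sigma_n$. On $\Gamma'$-invariant
elements put $\Tr_{\Gamma'}=\sum_i\sigma_i$, and for $a\in M^{\Gamma'}$ put
$$
\Qtr_{\Gamma'}(a)=\sum_{i<j}\sigma_i(a)\,\sigma_j(a)\in S^2(M)^\Gamma .
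$$
These elements, for all $\Gamma'$ and $a$, together with the products of two
elements of $M^\Gamma$, generate a subgroup $\Dec\subset S^2(M)^\Gamma$.

\begin{thm}[{\cite[Proposition 5.9]{BM}}]\label{thm:BM}
Let $1\to T\to P\to S\to1$ be a flasque resolution of an $F$-torus $S$. There is
an exact sequence
$$
H^1(F,T^\circ)\longrightarrow\Hnr{S}\longrightarrow S^2(\hat T_{sep})^\Gamma/\Dec,
$$
and for every odd prime $p$ there is an isomorphism
$$
\Hnr{S}\{p\}\simeq H^1(F,T^\circ)\{p\}\oplus
\bigl(S^2(\hat T_{sep})^\Gamma/\Dec\bigr)\{p\}.
$$
\end{thm}

The rest is textbook group cohomology. We write $y_H$ for the restriction of a
class $y$ to a subgroup $H$. The cup product in Tate cohomology is natural,
associative and graded commutative, and in degree $0$ it is induced by the tensor
product. It is compatible with restriction and with the connecting maps of
$\Z$-split sequences, and it satisfies the projection formula
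$\Cor_H^G(y_H\cup z)=y\cup\Cor_H^G(z)$; see \cite[Chapter IV, \S7]{CF}.

We abbreviate $H^n(G,\Z)$ to $H^n(G)$. Thus $H^1(G)=0$ and
$H^2(G)=\Hom(G,\Q/\Z)$. A finite cyclic group $C$ has no integral cohomology in
odd degrees, and $H^4(C)$ is generated by the square of a generator of $H^2(C)$.
For finite groups $B$ and $C$, the K\"unneth formula \cite[Theorem 3.6.3]{We},
applied to cochain complexes, gives
\begin{equation}\label{eq:kunneth}
H^n(B\times C)\simeq\bigoplus_{i+j=n}H^i(B)\otimes H^j(C)\ \oplus
\bigoplus_{i+j=n+1}\Tor(H^i(B),H^j(C)),
\end{equation}
where the first sum is embedded by the cup product of inflated classes.

\section{Main results}

Let $K/F$ be any finite Galois extension, with $G$, $W$ and $J$ as in
\S\ref{sec:pre}, and put
$$
M=J\otimes J .
$$
We begin with ordinary dimension shifting, written as a cup product.

\begin{lem}\label{lem:shift}
There is a class $u\in\hat H^{-2}(G,M)$ such that
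$$
\hat H^n(H,A)\longrightarrow\hat H^{n-2}(H,M\otimes A),\qquad
x\longmapsto u_H\cup x,
$$
is bijective for every subgroup $H\subset G$, every $G$-module $A$ and every
$n\in\Z$.
\end{lem}

\begin{proof}
Tensor \eqref{eq:J} with $A$. The middle term $\Z[G]\otimes A$ is induced, so the
connecting map $\delta\colon\hat H^{n-1}(H,J\otimes A)\to\hat H^n(H,A)$ is
bijective. In particular there is $v\in\hat H^{-1}(G,J)$ with
$\delta v=1\in\hat H^0(G,\Z)$. Since $\delta(v_H\cup x)=(\delta v)_H\cup x=x$,
the cup product with $v_H$ is the bijection $\delta^{-1}$. Take $u=v\cup v$.
\end{proof}

Tensoring \eqref{eq:J} with $J$ gives an exact sequence of lattices
$0\to J\to\Z[G]\otimes J\to M\to0$. Its middle term is $\Z[G]$-free, and
$\hat H^{-1}(H,M)\simeq H^1(H)=0$ by Lemma~\ref{lem:shift}. It therefore defines
a flasque resolution
\begin{equation}\label{eq:flasque}
1\longrightarrow T\longrightarrow P\longrightarrow W\longrightarrow1,
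\qquad\hat T_{sep}=M.
\end{equation}
We have $T^\circ(K)=M\otimes K^*$, so Hilbert's Theorem 90 and
Lemma~\ref{lem:shift} give
\begin{equation}\label{eq:linear}
H^1(F,T^\circ)\simeq H^1(G,M\otimes K^*)\simeq H^3(G,K^*).
\end{equation}

To describe the other term of Theorem~\ref{thm:BM}, let $H^4_{per}(G)$ be the
subgroup of $H^4(G)$ generated by the classes $\Cor_H^G(\alpha\cup\beta)$, where
$H$ is a subgroup of $G$ and $\alpha,\beta\in H^2(H)$. Put
$$
Q(G)=H^4(G)/H^4_{per}(G).
$$

\begin{prop}\label{prop:main}
The group $S^2(M)^G/\Dec$ is killed by $\#G$, and for every odd prime $p$,
$$
\bigl(S^2(M)^G/\Dec\bigr)\{p\}\simeq Q(G)\{p\}.
$$
\end{prop}

\begin{proof}
a) \emph{Replacing $\Dec$ by traces.}
Let $D\subset S^2(M)^G$ be generated by the elements $\Tr_{\Gamma'}(ab)$, with
$\Gamma'\subset\Gamma$ open and $a,b\in M^{\Gamma'}$. Taking $\Gamma'=\Gamma$
shows that $D$ contains the products of two invariants, as $\Dec$ does. For each
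$\Gamma'$, expanding the products gives
\begin{align*}
2\,\Qtr(a)&=\Tr(a)^2-\Tr(a^2),\\
\Tr(ab)&=\Tr(a)\Tr(b)+\Qtr(a)+\Qtr(b)-\Qtr(a+b).
\end{align*}
Hence $2\,\Dec\subset D\subset\Dec$, and it suffices to prove both assertions
with $D$ in place of $\Dec$.

If $H$ is the image of $\Gamma'$ in $G$, then $M^{\Gamma'}=M^H$ and
$\Tr_{\Gamma'}$ is an integer multiple of $\Cor_H^G$. The two maps are equal when
$\Gamma'$ is the full preimage of $H$. So $D$ is generated by the $\Cor_H^G(ab)$
with $H\subset G$ and $a,b\in M^H$. The case $H=1$ shows that $D$ contains all
norms from $S^2(M)$. Thus
$$
S^2(M)^G/D=\hat H^0(G,S^2(M))/\bar D,
$$
where $\bar D$ is the image of $D$. This group is killed by $\#G$.

\smallskip
b) \emph{The group $\hat H^0(G,S^2(M))$.}
By Lemma~\ref{lem:shift}, applied to $A=\Z$ and then to $A=M$, every element of
$\hat H^0(G,M\otimes M)$ equals $u\cup u\cup x$ for a unique $x\in H^4(G)$. Let
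$\tau$ exchange the two factors of $M\otimes M$. Since $u$ has even degree,
graded commutativity says that $\tau_*(u\cup u)=u\cup u$. Therefore $\tau_*$ is
the identity on $\hat H^0(G,M\otimes M)$.

The projection $\pi\colon M\otimes M\to S^2(M)$ and the map
$s\colon ab\mapsto a\otimes b+b\otimes a$ satisfy $\pi s=2$ and $s\pi=1+\tau$. On
$\hat H^0$ both composites are thus multiplication by $2$. It follows that the
homomorphism of finite groups
$$
\varphi\colon H^4(G)\longrightarrow\hat H^0(G,S^2(M)),\qquad
\varphi(x)=\pi_*(u\cup u\cup x),
$$
is bijective on $p$-primary components.

\smallskip
c) \emph{The subgroup $\bar D$.}
Let $a,b\in M^H$. By Lemma~\ref{lem:shift}, their classes in $\hat H^0(H,M)$ are
$u_H\cup\alpha$ and $u_H\cup\beta$ with $\alpha,\beta\in H^2(H)$, and every pair
$\alpha,\beta$ occurs. As $\alpha$ commutes with $u_H$, the projection formula
shows that the class of $\Cor_H^G(ab)$ is
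$$
\pi_*\Cor_H^G(u_H\cup u_H\cup\alpha\cup\beta)
=\varphi\bigl(\Cor_H^G(\alpha\cup\beta)\bigr).
$$
So $\bar D=\varphi(H^4_{per}(G))$, and by b) the map $\varphi$ induces the
required isomorphism.
\end{proof}

We can now apply Theorem~\ref{thm:BM} to the resolution \eqref{eq:flasque}.

\begin{cor}\label{cor:galois}
For every finite Galois extension $K/F$ and every odd prime $p$,
$$
\Hnr{W}\{p\}\simeq H^3(G,K^*)\{p\}\oplus Q(G)\{p\}.
$$
When $[K:F]$ is odd, $\Hnr{W}\simeq H^3(G,K^*)\oplus Q(G)$.
\end{cor}

\begin{proof}
The first formula follows from Theorem~\ref{thm:BM}, \eqref{eq:linear} and
Proposition~\ref{prop:main}. The last two also show that both ends of the exact
sequence in Theorem~\ref{thm:BM} are killed by $\#G$, so $\Hnr{W}$ is killed by
$(\#G)^2$. If $\#G$ is odd, each of the three groups in the second formula is
therefore the direct sum of its $p$-primary components for odd $p$.
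\end{proof}

It remains to evaluate $Q(G)$ for abelian $G$. The result is classical; we
include the proof.

\begin{lem}\label{lem:abelian}
If $G$ is a finite abelian group, then $Q(G)\simeq\wedge^3G$.
\end{lem}

\begin{proof}
Characters of a subgroup $H$ extend to $G$, so the restriction
$H^2(G)\to H^2(H)$ is onto. Moreover
$\Cor_H^G(\alpha_H\cup\beta_H)=[G:H]\,\alpha\cup\beta$ for
$\alpha,\beta\in H^2(G)$. Hence $H^4_{per}(G)$ is generated by the products of
two elements of $H^2(G)$.

We prove $H^3(G)\simeq\wedge^2G$ and $Q(G)\simeq\wedge^3G$ together, by induction
on the number of cyclic factors, starting from the trivial group. For
$G=B\times C$ with $C$ cyclic, \eqref{eq:kunneth} reads
\begin{align*}
H^2(G)&\simeq H^2(B)\oplus H^2(C),\\
H^3(G)&\simeq H^3(B)\oplus\Tor(H^2(B),C),\\
H^4(G)&\simeq H^4(B)\oplus\bigl(H^2(B)\otimes H^2(C)\bigr)\oplus H^4(C)
\oplus\Tor(H^3(B),C).
\end{align*}
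In the last line, the products of two elements of $H^2(G)$ generate exactly the
sum of $H^4_{per}(B)$ and the two middle terms. Now $H^2(B)\simeq B$, and
$\Tor(A,C)\simeq A\otimes C$ for every finite abelian group $A$ (both
noncanonically). Therefore
\begin{align*}
H^3(G)&\simeq H^3(B)\oplus(B\otimes C)
\simeq\wedge^2B\oplus(B\otimes C)\simeq\wedge^2G,\\
Q(G)&\simeq Q(B)\oplus(H^3(B)\otimes C)
\simeq\wedge^3B\oplus(\wedge^2B\otimes C)\simeq\wedge^3G.\qedhere
\end{align*}
\end{proof}

This brings us to the theorem of Long and Wei.

\begin{thm}\label{thm:main}
Suppose that $G\simeq C_1\oplus\dots\oplus C_m$, with the $C_i$ cyclic and
$\#C_1\mid\dots\mid\#C_m$, and put $d_i=(m-i)(m-i-1)/2$. For every odd prime $p$,
$$
\Hnr{W}\{p\}\simeq H^3(G,K^*)\{p\}\oplus\bigoplus_{i=1}^{m-2}C_i\{p\}^{d_i}.
$$
When $[K:F]$ is odd,
$$
\Hnr{W}\simeq H^3(G,K^*)\oplus\bigoplus_{i=1}^{m-2}C_i^{d_i}.
$$
\end{thm}

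\begin{proof}
The group $\wedge^3G$ is the direct sum over $i<j<k$ of
$C_i\otimes C_j\otimes C_k\simeq C_i$, and for a given $i$ there are $d_i$ pairs
$(j,k)$. Apply Corollary~\ref{cor:galois} and Lemma~\ref{lem:abelian}.
\end{proof}

For $m\le2$ only $H^3(G,K^*)$ is left. This case extends to non-abelian groups as
follows.

\begin{cor}\label{cor:sylow}
Let $K/F$ be a finite Galois extension and $p$ an odd prime. If a Sylow
$p$-subgroup $G_p$ of $G$ is abelian and generated by two elements, then
$$
\Hnr{W}\{p\}\simeq H^3(G,K^*)\{p\}.
$$
\end{cor}

\begin{proof}
Corestriction maps $H^4(G_p)$ onto $H^4(G)\{p\}$ and, by transitivity,
$H^4_{per}(G_p)$ into $H^4_{per}(G)$. So $Q(G)\{p\}$ is a quotient of
$Q(G_p)\simeq\wedge^3G_p=0$, and Corollary~\ref{cor:galois} applies.
\end{proof}

\begin{exa*}
(1) Let $p$ be odd, $F=\Q_p(\mu_p)$, and $K$ the maximal abelian extension of $F$
of exponent $p$. Local class field theory gives $G\simeq(\Z/p)^{p+1}$ and
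$H^3(G,K^*)\simeq H^1(G)=0$. By Theorem~\ref{thm:main},
$$
\Hnr{W}\simeq(\Z/p)^{\binom{p+1}{3}}.
$$

(2) Let $K$ be the splitting field of a separable polynomial of degree at most
$8$ over any field $F$. Then $G$ embeds in the symmetric group on $8$ letters, so
for odd $p$ its Sylow $p$-subgroups are cyclic or isomorphic to $(\Z/3)^2$. By
Corollary~\ref{cor:sylow}, the groups $\Hnr{W}$ and $H^3(G,K^*)$ have isomorphic
odd parts.
\end{exa*}

\begin{thebibliography}{CTS87}

\bibitem[BM13]{BM}
S.~Blinstein and A.~Merkurjev,
\emph{Cohomological invariants of algebraic tori},
Algebra Number Theory \textbf{7} (2013), 1643--1684.

\bibitem[CF67]{CF}
J.~W.~S. Cassels and A.~Fr\"ohlich (eds.),
\emph{Algebraic number theory}, Academic Press, 1967.

\bibitem[CT95]{CT}
J.-L. Colliot-Th\'el\`ene,
\emph{Birational invariants, purity and the Gersten conjecture},
Proc. Sympos. Pure Math. \textbf{58}, Part 1, Amer. Math. Soc., 1995, 1--64.

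\bibitem[CTO89]{CTO}
J.-L. Colliot-Th\'el\`ene and M.~Ojanguren,
\emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple
d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

\bibitem[CTS77]{CTS77}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
\emph{La $R$-\'equivalence sur les tores},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 175--229.

\bibitem[CTS87]{CTS87}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
\emph{Principal homogeneous spaces under flasque tori: applications},
J. Algebra \textbf{106} (1987), 148--205.

\bibitem[DL25]{DL}
C.~Demarche and H.~Long,
\emph{Degree $4$ cohomological invariants of algebraic tori},
arXiv:2510.09552.

\bibitem[HSS15]{HSS}
D.~Harari, C.~Scheiderer and T.~Szamuely,
\emph{Weak approximation for tori over $p$-adic function fields},
Int. Math. Res. Not. (2015), 2751--2783.

\bibitem[LW22]{LW}
H.~Long and D.~Wei,
\emph{The 3-rd unramified cohomology for norm one torus},
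arXiv:2209.14590.

\bibitem[Pey08]{Pe}
E.~Peyre,
\emph{Unramified cohomology of degree $3$ and Noether's problem},
Invent. Math. \textbf{171} (2008), 191--225.

\bibitem[Sal95]{Sa}
D.~J. Saltman,
\emph{Brauer groups of invariant fields, geometrically negligible classes, an
equivariant Chow group, and unramified $H^3$},
Proc. Sympos. Pure Math. \textbf{58}, Part 1, Amer. Math. Soc., 1995, 189--246.

\bibitem[Sca20]{Sc}
F.~Scavia,
\emph{Torsion classes in the equivariant Chow groups of algebraic tori},
arXiv:2001.06992.

\bibitem[Wei94]{We}
C.~A. Weibel,
\emph{An introduction to homological algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
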